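\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\rank}{\operatorname{rank}}

\title{A range theorem for simple twisted group C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to direct summands that the trace does not see, which Elliott invariants with a single trace are attained by classifiable twisted group C*-algebras. The only obstruction is that the trace cannot be integer-valued on $K_0$. Thus the Jiang--Su algebra is not a twisted group C*-algebra, but for every unital classifiable C*-algebra $A$ with a unique trace, there are a classifiable twisted group C*-algebra $B$ and unital embeddings $M_2(A)\to B\to M_2(A)$ whose composite is the identity on K-theory. We also obtain torsion-free amenable groups whose twisted C*-algebras are matrix algebras over simple, projectionless, $\ZZ$-stable C*-algebras.
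\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The aim of this article is to find out how much of the classification program is reached by twists over groupoids with a single unit. We call a C*-algebra \emph{classifiable} if it is unital, separable, simple, nuclear and $\ZZ$-stable, and satisfies the UCT. By theorems of Renault \cite{Ren} and Li \cite{Li}, every such algebra is the C*-algebra of a twist over an effective \'etale groupoid. Much less is known when the groupoid is not effective. Armstrong's uniqueness theorem \cite{Arm} shows that ideals are then detected on the interior of the isotropy. This directs attention to the extreme case, in which the groupoid is a discrete group $G$, the twist is a $2$-cocycle $\sigma$, and the algebra is $C^*_r(G,\sigma)$.

Simplicity and uniqueness of the trace for these algebras were studied by B\'edos and Omland \cite{BO}. Jiang--Su stability was characterised for finitely generated nilpotent groups by Enstad and Vilalta \cite{EV}. Omland \cite{Om} proved it under Kleppner's condition for infinite virtually abelian groups, and for some twisted wreath products. These results give conditions under which a given twisted group C*-algebra is classifiable. We consider the opposite question of which invariants occur.

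Our main result is Theorem~\ref{thm:main}. Let $K_0$ and $K_1$ be countable abelian groups, let $u\in K_0$, and let $\rho\colon K_0\to\R$ be a homomorphism with $\rho(u)=1$. We show that there is a classifiable twisted group C*-algebra with a unique trace and with invariant
\[
(K_0\oplus J_0,\ (u,0),\ \rho\oplus0,\ K_1\oplus J_1)
\]
for some groups $J_0$ and $J_1$ if and only if $\rho(K_0)\ne\Z$. The group can be taken to be torsion-free and locally solvable. In particular, the range of the trace on $K_0$ can be any countable group that properly contains $\Z$, including $\frac12\Z$. We know of no earlier classifiable twisted group C*-algebra for which this range is discrete.

The difficulty is that the usual sources of $\ZZ$-stability enlarge the range of the trace. If we tensor with a twisted group C*-algebra containing a projection of trace $t$, then the new range contains $t$ times the old one. We instead use only actions coinduced from cyclic subgroups, which create no such products, and we prove strict comparison directly.

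The theorem falls short of an exact realisation, because we do not know how to remove $J_0$ and $J_1$. It also does not decide whether every twisted C*-algebra of an infinite amenable group with a unique trace is $\ZZ$-stable.

\subsection{Outline}

Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:seed} we prove the obstruction, and we realise the prescribed K-theory by a twist over a metabelian group, without asking for simplicity. In Section~\ref{sec:step} we describe a way of enlarging a twist that preserves the range of the trace. The K-theory computation there follows the method of \cite{CEKN} for Bernoulli shifts.

In Section~\ref{sec:comp} we show that the enlargement forces Cuntz comparison. We first compare elements in a crossed product of a zero-dimensional space, using the recent theorem of Glasner and Liu \cite{GL} and a tower argument of the kind used in \cite{Kerr,Niu}. We then return to the twisted group C*-algebra along a discontinuous map. The discontinuities are cut out, as in the small boundary arguments of \cite{EN,KS}, and are absorbed by moving them along the spectrum of one group element. In Section~\ref{sec:main} we iterate the enlargement to prove the main theorem and its corollaries.

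\section{Preliminaries}\label{sec:prelim}

\subsection{Twists over discrete groups}

All groups are countable and discrete. A twist over a group $G$ is a central extension of $G$ by $\T$, and so is described by a normalised $2$-cocycle $\sigma\colon G\times G\to\T$ (see \cite[Section~3]{Arm}). The algebra $C_r^*(G,\sigma)$ is generated by unitaries $u_s$ with $u_su_t=\sigma(s,t)u_{st}$. It is nuclear if and only if $G$ is amenable \cite[Proposition~2.14]{OmP}. In that case full and reduced twisted crossed products by $G$ agree, and we omit the subscript $r$.

We write $\tau$ for the canonical trace of any twisted group C*-algebra, and for its unnormalised extension to matrices. We write $\tau_*$ for the induced map on $K_0$. If $G$ is amenable and $\tau$ is the only tracial state, then $C^*(G,\sigma)$ is simple \cite[Theorem~2.1]{BO}.

Let $L$ be an abelian group, and write $z^a$ for the unitary of $C^*(L)$ corresponding to $a\in L$. Suppose that an amenable group $H$ acts on $L$, and acts on $C^*(L)$ by automorphisms of the form $\alpha_s(z^a)=\chi(s,a)z^{sa}$ with $\chi(s,a)\in\T$. Multiplying the unitaries $z^au_s$ shows that for any cocycle $\sigma$ on $H$,
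\begin{equation}\label{eq:affine}
C^*(L)\rtimes_{\alpha,\sigma}H=C^*(L\rtimes H,\sigma'),\quad\text{where }\sigma'\big((a,s),(b,t)\big)=\chi(s,b)\sigma(s,t).
\end{equation}

\subsection{K-theory and traces}

We use the following consequence of the Baum--Connes conjecture for amenable groups \cite{HK} (see \cite[Proposition~2.1]{ELPW}). The twisted statement follows from the untwisted one by the stabilisation trick of \cite{PR}.

\begin{theorem}\label{thm:BC}
Let $H$ be a torsion-free amenable group with a cocycle $\sigma$. If an $H$-equivariant $*$-homomorphism $C\to C'$ of separable C*-algebras induces an isomorphism on K-theory, then so does $C\rtimes_\sigma H\to C'\rtimes_\sigma H$.
\end{theorem}

The next lemma is a form of the trace formulae of Connes \cite{Con} and Exel \cite{Ex}.

\begin{lemma}\label{lem:torus}
Let $L$ be a torsion-free abelian group, and let $\alpha$ be an automorphism of $C^*(L)$ of the form $\alpha(z^a)=\chi(a)z^{\ell(a)}$. Then $K_0(C^*(L)\rtimes_\alpha\Z)=E\oplus J$, where
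\[
E=\{(a,r)\in L\times\R:\ \ell(a)=a\text{ and }\chi(a)=e^{2\pi ir}\}.
\]
Here $[1]=(0,1)\in E$, $\tau_*(a,r)=r$, and $\tau_*(J)=0$. The decomposition is natural for automorphisms of $C^*(L)$ that commute with $\alpha$.
\end{lemma}

\begin{proof}
Let $M=\{f\in C([0,1],C^*(L)):f(1)=\alpha(f(0))\}$. By \cite{Con} there is a natural isomorphism $K_0(C^*(L)\rtimes_\alpha\Z)\cong K_1(M)$ that takes $[1]$ to the class of $t\mapsto e^{2\pi it}$. Under it, $\tau_*$ sends a differentiable unitary $w$ over $M$ to $\frac1{2\pi i}\int_0^1\tau(w'(t)w(t)^*)\,dt$.

Since $M$ is commutative, the determinant gives $K_1(M)=\pi_0(U(M))\oplus\ker(\det)$. The integral depends only on $\det w$, so it vanishes on the second summand. The dual of $L$ is connected and has first \v{C}ech cohomology $L$, so there is an exact sequence $0\to\Z\to\pi_0(U(M))\to L^{\ell}\to0$. Hence each class in $\pi_0(U(M))$ contains exactly one of the unitaries $t\mapsto e^{2\pi irt}z^a$ with $(a,r)\in E$. The integral takes the value $r$ on this unitary.
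\end{proof}

\subsection{Cuntz comparison and castles}

We write $\precsim$ for Cuntz subequivalence and $[a]$ for the Cuntz class of $a$, and we put $d_\tau(a)=\lim_n\tau(a^{1/n})$. For positive $a,b,\chi$ with $\chi\le1$, and for $\epsilon,\eta\ge0$, we use the following facts from \cite[Section~1]{Ph}.
\begin{enumerate}[label=(C\arabic*)]
\item If $\|a-b\|<\epsilon$, then $(a-\epsilon-\eta)_+\precsim(b-\eta)_+$.
\item $[a+b]\le[a]+[b]$, with equality if $ab=0$.
\item $[(\chi a\chi-\epsilon)_+]\le[(a-\epsilon)_+]\le[(\chi a\chi-\epsilon)_+]+[1-\chi]$.
\end{enumerate}

Glasner and Liu \cite[Theorem~A]{GL} proved dynamical comparison for all actions of countably infinite amenable groups on zero-dimensional compact spaces. Together with \cite[Theorem~6.1]{KS} and \cite[Theorem~10.2]{Kerr}, this gives the following.

\begin{theorem}\label{thm:castle}
Let an infinite amenable group $G$ act freely on a zero-dimensional compact metrisable space $\Omega$. Then there are finitely many clopen sets $V_i\subseteq\Omega$ and finite sets $F_i\subseteq G$, as left invariant as we like, such that the sets $sV_i$, for all $i$ and all $s\in F_i$, partition $\Omega$.
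\end{theorem}

\section{The range of the trace for twists over groups}\label{sec:seed}

In this section we prove the one restriction on the range of the trace, and then show that there is no other restriction as long as simplicity is not required. The first result is a standard application of the de la Harpe--Skandalis determinant.

\begin{prop}\label{prop:obstruction}
If $\sigma$ is not a coboundary, then $\tau_*(K_0(C_r^*(G,\sigma)))\ne\Z$.
\end{prop}

\begin{proof}
Put $A=C_r^*(G,\sigma)$ and $\Sigma=\{zu_s:z\in\T,\ s\in G\}$. If $\T\cap[\Sigma,\Sigma]$ were trivial, then the divisible group $\T$ would be a direct summand of the abelianisation of $\Sigma$, and the extension $\Sigma$ would split. So $e^{2\pi i\theta}1$ is a product of commutators of unitaries of $A$ for some $\theta\notin\Z$.

The determinant of \cite{HS} is a homomorphism $U^0_\infty(A)\to\R/\tau_*(K_0(A))$ that sends $e^{2\pi i\theta}1$ to the class of $\theta$. It vanishes on each commutator of unitaries, because
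\[
[v,w]\oplus1\oplus1=[v\oplus v^*\oplus1,\ w\oplus1\oplus w^*]
\]
is a commutator of elements of $U_3^0(A)$. Hence $\theta\in\tau_*(K_0(A))$.
\end{proof}

\begin{prop}\label{prop:seed}
Let $K$ be a countable abelian group, let $u\in K$, and let $\rho\colon K\to\R$ be a homomorphism with $\rho(u)=1$. There are an infinite torsion-free metabelian group $G$ and a cocycle $\sigma$ with values in $e^{2\pi i\rho(K)}$ such that $K_0(C^*(G,\sigma))\cong K\oplus J$ for some $J$, with $[1]=(u,0)$ and $\tau_*=\rho\oplus0$.
\end{prop}

\begin{proof}
Put $Q=K/\Z u$, and let $\bar\rho\colon Q\to\T$ be the character induced by $e^{2\pi i\rho}$. Since $\rho(u)=1$, the group $K$ is the fibre product $Q\times_\T\R$. Write $Q=L_0/R$ with $L_0$ countable and free abelian. Define
\[
L=\{p\in L_0[s,s^{-1}]:p(1)\in R\},
\]
and let $\beta$ be multiplication by $s$. The map $p\mapsto(p(1),\,p'(1)+R)$ is a surjection $L\to R\oplus Q$ with kernel $(s-1)L$. It therefore identifies the coinvariants $L_\beta$ with $R\oplus Q$, and $\chi(p)=\bar\rho(p'(1)+R)$ is a $\beta$-invariant character of $L$.

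The automorphisms $\alpha(z^a)=\chi(a)z^a$ and $\beta(z^a)=z^{\beta a}$ of $C^*(L)$ commute. Put $D=C^*(L)\rtimes_\alpha\Z$, with implementing unitary $v$, and put $A=D\rtimes_\beta\Z$. By \eqref{eq:affine}, $A$ is a twisted C*-algebra of $G=L\rtimes\Z^2$, with a cocycle of the required kind.

Since $\alpha$ is homotopic to the identity, the Pimsner--Voiculescu sequence for $D$ gives a $\beta$-equivariant exact sequence
\[
0\to\Lambda^{\mathrm{odd}}L\to K_1(D)\to\Lambda^{\mathrm{even}}L\to0.
\]
For $j\ge1$, the group $\Lambda^jL$ embeds in $\Lambda^j(L_0[s,s^{-1}])$, where $\beta$ permutes a basis up to sign with infinite orbits. So $\Lambda^jL$ has no nonzero invariant elements, and $K_1(D)^\beta=\Z[v]$. The Pimsner--Voiculescu sequence for $A$ is therefore
\[
0\to K_0(D)_\beta\to K_0(A)\to\Z[v]\to0.
\]
The Bott class of the untwisted subalgebra $C^*(\Z^2)\subseteq A$ splits this sequence and has trace zero.

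By Lemma~\ref{lem:torus}, $K_0(D)_\beta=E_\beta\oplus J'$ with $E=L\times_\T\R$ and $\tau_*(J')=0$. Since $\beta(a,r)=(\beta a,r)$, we have
\[
E_\beta=L_\beta\times_\T\R=R\oplus(Q\times_\T\R)=R\oplus K.
\]
Here $[1]=u$, and $\tau_*$ is zero on $R$ and equal to $\rho$ on $K$.
\end{proof}

\section{Enlarging a twist without changing the range of the trace}\label{sec:step}

Throughout this section and the next, we fix a countable abelian group $K$ and a homomorphism $\rho\colon K\to\R$ whose range $\Gamma$ properly contains $\Z$. We choose $\theta\in\Gamma$ such that $\lambda=e^{2\pi i\theta}$ has infinite order or prime order. We also fix an infinite torsion-free amenable group $G$ with a cocycle $\sigma$, and we put $A=C^*(G,\sigma)$.

\begin{definition}
A \emph{marking} of a twisted group C*-algebra $A$ is a homomorphism $\kappa\colon K_0(A)\to K$ such that $\rho\circ\kappa=\tau_*$.
\end{definition}

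Let $H=G\times\langle g\rangle$, where $g$ has infinite order, and inflate $\sigma$ to $H$. Then $C^*(H,\sigma)=A\otimes C(\T)$. Consider the $H$-set $I=I_1\sqcup I_2$, where
\[
I_1=\bigsqcup_{h\in G\setminus\{e\}}G/\langle h\rangle,\qquad I_2=\bigsqcup_{n\ge1}H/\langle g^n\rangle,
\]
and $g$ acts trivially on $I_1$. On a coset space of an infinite cyclic group $\langle k\rangle$, choose representatives $r(i)$, with $e$ representing the trivial coset, and define $c(s,i)\in\Z$ by $s\,r(i)=r(si)k^{c(s,i)}$. On $I_1$ we do this for $s\in G$ and put $c(sg^m,i)=c(s,i)$. We obtain a cocycle $c\colon H\times I\to\Z$, and hence an action of $H$ on $C(\T^I)$, given on coordinate functions by
\[
\alpha_s(z_i)=\lambda^{c(s,i)}z_{si}.
\]
By \eqref{eq:affine},
\[
A^+:=C(\T^I)\rtimes_{\alpha,\sigma}H=C^*(G^+,\sigma^+),\qquad\text{where }G^+=\Z[I]\rtimes H.
\]
The group $G^+$ is torsion-free and amenable, and it is solvable if $G$ is. The cocycle $\sigma^+$ extends $\sigma$, and its values are products of values of $\sigma$ and powers of $\lambda$.

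Write $x_h$ and $y_n$ for the coordinate functions of the trivial cosets in $G/\langle h\rangle$ and $H/\langle g^n\rangle$. Then
\begin{equation}\label{eq:eigen}
\alpha_h(x_h)=\lambda x_h\qquad\text{and}\qquad\alpha_{g^n}(y_n)=\lambda y_n.
\end{equation}

\begin{prop}\label{prop:K}
The inclusion $A\otimes C(\T)\to A^+$ is split injective on K-theory, and every marking of $A$ extends to a marking of $A^+$.
\end{prop}

\begin{proof}
Let $\FF$ be the set of finite subsets of $I$. For $F\in\FF$, let $H_F$ be its stabiliser, and put $A_F=C(\T^F)\rtimes_{\alpha,\sigma}H_F\subseteq A^+$. We claim that
\begin{equation}\label{eq:decomp}
K_*(A^+)=K_*(A\otimes C(\T))\oplus\bigoplus_FP_F,
\end{equation}
where $F$ runs over representatives of the orbits of nonempty sets, the first summand is embedded by the inclusion, and $P_F$ lies in the image of $K_*(A_F)$.

Suppose first that $\theta$ is replaced by $0$, so that $H$ just permutes coordinates. Put $C_F=C_0((\T\setminus\{1\})^F)\subseteq C(\T^I)$, with $C_\varnothing=\mathbb C$. The map
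\[
\bigoplus_{F\in\FF}C_F\to C(\T^I)\otimes\KK(\ell^2\FF),\qquad f\mapsto f\otimes e_{FF}\quad(f\in C_F),
\]
is an equivariant $*$-homomorphism, where $H$ acts on $\ell^2\FF$ by the permutation representation $\pi$. It is an isomorphism on K-theory by the K\"unneth formula. By Theorem~\ref{thm:BC}, the same is true after taking twisted crossed products.

The crossed product of the domain contains $\bigoplus_FC_F\rtimes_\sigma H_F$, summed over orbit representatives, as a full hereditary subalgebra. The crossed product of the codomain is identified with $A^+\otimes\KK(\ell^2\FF)$ by $u_s\mapsto u_s\otimes\pi_s$. Under this identification, $x\in C_F\rtimes_\sigma H_F$ maps to $x\otimes e_{FF}$. This proves the claim when $\theta=0$.

For general $\theta$, let $H$ act on $C([0,1]\times\T^I)$ using the parameter $t\theta$ over $t\in[0,1]$. Let each $H_F$ act on $C([0,1]\times\T^F)$ in the same way. By Theorem~\ref{thm:BC}, evaluation at either endpoint induces isomorphisms on the K-theory of all these crossed products. The evaluations commute with the inclusions, so \eqref{eq:decomp} follows.

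We next show that for nonempty $F$, the group $K_0(A_F)$ is finitely generated and $\tau_*(K_0(A_F))\subseteq\Gamma$. A finite-index subgroup of $H_F$ fixes $F$ pointwise, and a torsion-free virtually cyclic group is trivial or infinite cyclic.

If $F$ meets $I_2$, it follows that $H_F$ is trivial or infinite cyclic. So $A_F$ is $C(\T^F)$, or is the crossed product of $C(\T^F)$ by an automorphism as in Lemma~\ref{lem:torus} whose character takes values in $\lambda^\Z$. In both cases the K-theory is finitely generated and the range of the trace lies in $\Z+\theta\Z$.

If $F\subseteq I_1$, then $H_F=G_F\times\langle g\rangle$, where $G_F$ is trivial or infinite cyclic. So $A_F$ is the tensor product of an algebra of the previous kind with $C(\T)$. Tensoring with $C(\T)$ does not change the range of the trace.

Finally, let $\kappa$ be a marking of $A$. Extend it by zero on the summand $K_1(A)$ of $K_0(A\otimes C(\T))$, where $\tau_*$ vanishes. The even part of each $P_F$ is the direct sum of a finite group and a free abelian group. Define $\kappa$ to be zero on the finite group. On each element $x$ of a basis of the free group, define $\kappa(x)$ to be any element of $\rho^{-1}(\tau_*(x))$.
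\end{proof}

\section{Cuntz comparison in the enlarged algebra}\label{sec:comp}

We keep the notation of Section~\ref{sec:step}. The goal of this section is the following result.

\begin{prop}\label{prop:comp}
If $a,b\in M_k(A)_+$ satisfy $d_\tau(a)<d_\tau(b)$, then $a\precsim b$ in $M_k(A^+)$.
\end{prop}

The proof needs two lemmas. Put $X=\T^{I_1}$. The unitary $u_g$ commutes with $C(X)$, and together they generate a copy of $C(X\times\T)$ in $A^+$. The group $G$ acts on $X\times\T$, trivially in the second coordinate.

For an open set $W\subseteq X\times\T$, let $[W]$ be the Cuntz class in $A^+$ of a positive function whose open support is $W$. This class is monotone, subadditive and $G$-invariant in $W$, and it is additive on disjoint sets. We normalise arc length so that $\T$ has length $1$.

\begin{lemma}\label{lem:arcs}
For each $N\ge1$ and each nonempty open arc $V\subseteq\T$, there exists $\delta>0$ such that $N[O\times W]\le[O\times V]$ for every open set $O\subseteq X$ and every open arc $W$ of length at most $\delta$.
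\end{lemma}

\begin{proof}
Put $Y=\T^{I_2}$, and let $D$ be the subalgebra generated by $C(Y)$ and $u_g$. For an open arc $W$, write $\langle W\rangle$ for the Cuntz class in $D$ of $f(u_g)$, where $f\ge0$ has open support $W$. Since $D$ commutes with $C(X)$, it suffices to arrange that $N\langle W\rangle\le\langle V\rangle$.

Suppose that $\lambda$ has infinite order. By \eqref{eq:eigen}, $y_1^*u_gy_1=\lambda u_g$, so $\langle W\rangle=\langle\lambda^jW\rangle$ for all $j$. Choose $N$ disjoint open subarcs of $V$. The powers of $\lambda$ are dense, so every sufficiently short arc can be rotated into each of these subarcs, and we are done.

Now suppose that $\lambda$ has prime order $p$. Let $T$ be the homeomorphism of $Y$ determined by $g$. An \emph{$(n,r)$-cover} is a family of $T^n$-invariant open sets $Z_1,\dots,Z_r\subseteq Y$, each depending on finitely many coordinates, such that the sets $T^jZ_i$, $0\le j<n$, are pairwise disjoint for each $i$ and together cover $Y$. The set $Y$ itself is a $(1,1)$-cover. We claim that an $(n,r)$-cover yields an $(np^2,r(p+1))$-cover.

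The functions $\alpha_{g^{nj}}(y_{np})$, $0\le j<p$, define a map $q\colon Y\to\T^p$. It intertwines $T^n$ with a homeomorphism $S$ of $\T^p$. By \eqref{eq:eigen}, $S^p$ multiplies every coordinate by the same primitive $p$th root of unity, so $S$ generates a free action of $\Z/p^2\Z$. The quotient is a compact $p$-dimensional manifold. It is therefore the union of $p+1$ open sets over each of which the covering is trivial. Choosing one sheet over each, we obtain open sets $O_0,\dots,O_p\subseteq\T^p$ such that the sets $S^jO_l$, $0\le j<p^2$, are pairwise disjoint for each $l$ and together cover $\T^p$.

The sets $Z_i\cap q^{-1}(O_l)$ form the required cover. Indeed, let $0<j<np^2$. If $n\nmid j$, then $T^j$ moves $Z_i$ off itself, and otherwise it moves $q^{-1}(O_l)$ off itself. Any point can be moved into some $Z_i$ by a power of $T$, and then into some $q^{-1}(O_l)$ by a power of $T^n$. This proves the claim.

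So there is a $(p^{2m},(p+1)^m)$-cover for every $m$. As $p+1<p^2$, we can fix an $(n,r)$-cover with $Nr\le n|V|-2$. Its members are pulled back from a finite-dimensional torus quotient of $Y$ on which $T$ induces a map of finite order. Hence there are $T$-invariant functions $\phi_i\in C(Y)_+$ such that $\sum_i\phi_i^2=1$ and $\phi_i$ vanishes off $\bigcup_jT^jZ_i$.

Let $\omega$ be an $n$th root of unity. Multiplying $\phi_i$ by suitable powers of $\omega$ on the sets $T^jZ_i$ gives $\psi\in C(Y)$ with $|\psi|=\phi_i$ and $u_g\psi=\omega\psi u_g$. Then $\psi^*f(\bar\omega u_g)\psi=\phi_i^2f(u_g)$ for every $f\in C(\T)$. By (C2), it follows that
\[
\langle W\rangle\le\sum_{i=1}^r\langle\omega_iW\rangle
\]
for any $n$th roots of unity $\omega_1,\dots,\omega_r$. If $|W|\le1/n$, then the $n$ rotates $\omega W$ are pairwise disjoint, and at least $n|V|-2\ge Nr$ of them lie in $V$. Thus $N\langle W\rangle\le\langle V\rangle$.
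\end{proof}

\begin{lemma}\label{lem:cantor}
Let $G$ act freely on a zero-dimensional compact metrisable space $\Omega$. Let $a,b\in M_k(A)_+$ and $\epsilon>0$ satisfy $d_\tau(a)<d_\tau((b-3\epsilon)_+)$. Then there is a clopen set $U\subseteq\Omega$, finitely many translates of which cover $\Omega$, such that $(a-3\epsilon)_+\oplus1_U\precsim b$ over $C(\Omega)\rtimes_\sigma G$.
\end{lemma}

\begin{proof}
Choose positive $a_0,b_0\in M_k(A)$ with $\|a-a_0\|<\epsilon$ and $\|b-b_0\|<\epsilon$ whose Fourier coefficients are supported in a finite set $S\subseteq G$. Let $\mu$ and $\nu$ be their spectral measures with respect to $\tau$. By (C1),
\[
\mu([2\epsilon,\infty))\le d_\tau(a)<d_\tau((b-3\epsilon)_+)\le\nu((\epsilon,\infty)).
\]

For a finite set $F\subseteq G$, put $F^\circ=\{s\in F:Ss\subseteq F\}$. Let $a_F$ and $b_F$ be the compressions of $a_0$ and $b_0$ to $\ell^2(F^\circ)\otimes\mathbb C^k$ in the twisted regular representation. As $F$ becomes left invariant, $|F|^{-1}\operatorname{Tr}(a_F^j)\to\tau(a_0^j)$ for every $j$, and similarly for $b_F$. So the eigenvalue counting measures, divided by $|F|$, converge weakly to $\mu$ and $\nu$. Also $|F^\circ|/|F|\to1$, and $|F|\to\infty$ because $G$ is infinite. Hence for all sufficiently invariant $F$,
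\begin{equation}\label{eq:rank}
\rank(a_F-2\epsilon)_++k|F\setminus F^\circ|+1\le\rank(b_F-\epsilon)_+.
\end{equation}

Apply Theorem~\ref{thm:castle} with sets $F_i$ that satisfy \eqref{eq:rank}. After right translation we may assume that $e\in F_i$. The elements $e^i_{s,t}=u_s1_{V_i}u_t^*$, for $s,t\in F_i$, are matrix units for a unital copy of $\bigoplus_iM_{|F_i|}$ in $C(\Omega)\rtimes_\sigma G$. Put $P=\sum_i\sum_{s\in F_i^\circ}e^i_{s,s}$ and $U=\bigcup_iV_i$.

For $t\in S$ and $s\in F_i^\circ$ we have $u_te^i_{s,s}=\sigma(t,s)e^i_{ts,s}$. So $Pa_0P$ and $Pb_0P$ are matrices over this subalgebra, with $i$th blocks $a_{F_i}$ and $b_{F_i}$. The projection $1_U$ has rank one in each block. By (C1), (C3) and \eqref{eq:rank},
\begin{align*}
[(a-3\epsilon)_+]+[1_U]&\le[(Pa_0P-2\epsilon)_+]+k[1-P]+[1_U]\\
&\le[(Pb_0P-\epsilon)_+]\le[(b_0-\epsilon)_+]\le[b].\qedhere
\end{align*}
\end{proof}

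\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Fix $\epsilon\in(0,1)$ so small that $d_\tau(a)<d_\tau((b-3\epsilon)_+)$, and put $a'=(a-3\epsilon)_+$. It suffices to show that $(a'-\epsilon)_+\precsim b$ over $A^+$.

\emph{Step 1: a coding.} Partition $\T$ into the $m$ half-open arcs between consecutive $m$th roots of unity, with $m$ so large that $z$ and $\lambda z$ never lie in the same arc. Let
\[
\Omega=\big\{\omega\colon(G\setminus\{e\})\times G\to\{1,\dots,m\}\ :\ \omega(h,sh)\ne\omega(h,s)\text{ for all }h,s\big\},
\]
with the action $(r\omega)(h,s)=\omega(h,r^{-1}s)$. This action is free, because $r\omega=\omega$ with $r\neq e$ would give $\omega(r,r)=\omega(r,e)$.

Put $w_{h,s}=\alpha_s(x_h)u_g\in C(X\times\T)$. By \eqref{eq:eigen}, $w_{h,sh}=\lambda w_{h,s}$. We may therefore define $\Phi\colon X\times\T\to\Omega$ by letting $\Phi(\xi)(h,s)$ be the index of the arc that contains $w_{h,s}(\xi)$. This map is Borel and $G$-equivariant. Regard bounded Borel functions on $X\times\T$ as elements of $(A^+)^{**}$. Then $f\mapsto f\circ\Phi$ and $u_s\mapsto u_s$ define a $*$-homomorphism
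\[
\varphi\colon C(\Omega)\rtimes_\sigma G\to(A^+)^{**}
\]
that is the identity on $A$.

By Lemma~\ref{lem:cantor}, there are a clopen set $U$, a finite set $S\subseteq G$ with $SU=\Omega$, and a rectangular matrix $v$ over $C(\Omega)\rtimes_\sigma G$ such that
\begin{equation}\label{eq:approx}
\|v^*bv-a'\oplus1_U\|<\epsilon.
\end{equation}
We may assume that the entries of $v$ are finite sums $\sum_su_sf_s$ in which each $f_s$ is locally constant. These functions and $1_U$ depend on only finitely many coordinates. So their composites with $\Phi$ are locally constant off a closed set of the form
\[
Z=\bigcup_{l=1}^n\{(x,t)\in X\times\T:\zeta_l(x)t=1\},
\]
where each $\zeta_l\colon X\to\T$ is continuous.

\emph{Step 2: a reserve.} The set $U'=\Phi^{-1}(U)\setminus Z$ is open. We claim that there are an open set $W$ with $\overline W\subseteq U'$ and a nonempty open arc $V$ such that $[X\times V]\le[W]$.

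Fix $x\in X$. The set $SZ$ meets $\{x\}\times\T$ in finitely many points, so we can choose $t$ with $(x,t)\notin SZ$. Since $\Phi(x,t)\in sU$ for some $s\in S$, we have $(s^{-1}x,t)\in U'$. By compactness of $X$, there are therefore a finite open cover $(O_i)$ of $X$, elements $s_i\in S$, and nonempty open arcs $V_i$ such that each $s_i^{-1}O_i\times V_i$ has closure contained in $U'$.

Shrink the arcs $V_i$ so that they are pairwise disjoint, and put $W=\bigcup_is_i^{-1}O_i\times V_i$. By Lemma~\ref{lem:arcs}, any sufficiently short arc $V$ satisfies
\[
[X\times V]\le\sum_i[O_i\times V]\le\sum_i[O_i\times V_i]=[W].
\]

\emph{Step 3: absorbing the discontinuities.} Use Lemma~\ref{lem:arcs} to choose a nonempty open arc $V'$ with $2kn[X\times V']\le[X\times V]$. Use it again to choose $\delta>0$ such that $[O\times W']\le[O\times V']$ for all open $O\subseteq X$ and all open arcs $W'$ of length at most $3\delta$. Let $N_l$ be the set of $(x,t)$ for which $\zeta_l(x)t$ is at distance less than $\delta$ from $1$. Decreasing $\delta$, we may assume that every $N_l$ is disjoint from $\overline W$.

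Cover $\T$ by open arcs $Q_j$ of length at most $\delta$ that form two families, each consisting of pairwise disjoint arcs. For each $l$ there are open arcs $W_j$ of length at most $3\delta$ such that $N_l\subseteq\bigcup_j\zeta_l^{-1}(Q_j)\times W_j$. Hence
\[
[N_l]\le\sum_j[\zeta_l^{-1}(Q_j)\times V']\le2[X\times V'].
\]
Choose $\chi\in C(X\times\T)$ with $0\le\chi\le1$ that vanishes on $Z$ and equals $1$ off $\bigcup_lN_l$. Then
\begin{equation}\label{eq:thin}
k[1-\chi]\le2kn[X\times V']\le[X\times V]\le[W].
\end{equation}

\emph{Step 4: conclusion.} Since $\chi$ vanishes on $Z$, the functions $(f_s\circ\Phi)\chi$ and $f:=\chi^2(1_U\circ\Phi)$ are continuous. So $w=\varphi(v)\chi$ is a matrix over $A^+$, and \eqref{eq:approx} gives $\|w^*bw-\chi a'\chi\oplus f\|<\epsilon$. We have $f=1$ on $W$, so $[W]\le[(f-\epsilon)_+]$. By (C3), \eqref{eq:thin} and (C1),
\begin{align*}
[(a'-\epsilon)_+]&\le[(\chi a'\chi-\epsilon)_+]+k[1-\chi]\\
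&\le[(\chi a'\chi-\epsilon)_+]+[(f-\epsilon)_+]\le[w^*bw]\le[b].\qedhere
\end{align*}
\end{proof}

\section{A range theorem for classifiable twisted group C*-algebras}\label{sec:main}

We can now state our main result.

\begin{theorem}[Range theorem]\label{thm:main}
Let $K_0$ and $K_1$ be countable abelian groups, let $u\in K_0$, and let $\rho\colon K_0\to\R$ be a homomorphism with $\rho(u)=1$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rho(K_0)\ne\Z$.
\item There are a countable group $G$ and a cocycle $\sigma$ such that $B=C_r^*(G,\sigma)$ is classifiable, $\tau$ is its only tracial state, and there are groups $J_0,J_1$ and isomorphisms $K_i(B)\cong K_i\oplus J_i$ under which $[1]=(u,0)$ and $\tau_*=\rho\oplus0$.
\end{enumerate}
When these conditions hold, $G$ can be chosen torsion-free and locally solvable, and $\sigma$ can be chosen with values in $e^{2\pi i\rho(K_0)}$.
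\end{theorem}

The proof uses the following result about iterating the construction of Section~\ref{sec:step}.

\begin{prop}\label{prop:limit}
In the setting of Section~\ref{sec:step}, put $(G_0,\sigma_0)=(G,\sigma)$ and $(G_{n+1},\sigma_{n+1})=(G_n^+,\sigma_n^+)$. Let $(G_\infty,\sigma_\infty)$ be the union of this sequence. Then $B=C^*(G_\infty,\sigma_\infty)$ is classifiable and has a unique tracial state. The inclusion $A\otimes C(\T)\to B$ is split injective on K-theory, and every marking of $A$ extends to a marking of $B$.
\end{prop}

\begin{proof}
The algebra $B$ is the closure of the increasing union of the algebras $A_n=C^*(G_n,\sigma_n)$. The last two assertions follow from Proposition~\ref{prop:K} and continuity of K-theory. Since $G_\infty$ is infinite and amenable, $B$ is infinite-dimensional and nuclear, and it satisfies the UCT by \cite{BL}.

Fix $h\in G_n\setminus\{e\}$. By \eqref{eq:eigen}, the unitary $x_h\in A_{n+1}$ satisfies $x_h^*u_hx_h=\lambda u_h$, so every tracial state of $B$ vanishes on $u_h$. Hence $\tau$ is the only tracial state, and $B$ is simple.

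Suppose that $a,b\in M_k(B)_+$ satisfy $d_\tau(a)<d_\tau(b)$. Let $\epsilon>0$ be so small that $d_\tau(a)<d_\tau((b-2\epsilon)_+)$. Choose $n$ and $a_0,b_0\in M_k(A_n)_+$ with $\|a-a_0\|<\epsilon$ and $\|b-b_0\|<\epsilon$. By (C1), $d_\tau((a_0-\epsilon)_+)<d_\tau((b_0-\epsilon)_+)$. So Proposition~\ref{prop:comp} and (C1) give
\[
(a-2\epsilon)_+\precsim(a_0-\epsilon)_+\precsim(b_0-\epsilon)_+\precsim b.
\]
Letting $\epsilon\to0$, we see that $a\precsim b$. Thus $B$ has strict comparison. A unital, separable, simple, nuclear, infinite-dimensional C*-algebra with a unique tracial state and strict comparison is $\ZZ$-stable, by the theorem of Matui and Sato \cite{MS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (b) holds. Since $B$ is nuclear, $G$ is amenable. If $\sigma$ were a coboundary, then $B\cong C^*(G)$ would have a character, which is impossible for a simple infinite-dimensional algebra. So Proposition~\ref{prop:obstruction} gives (a).

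Suppose that (a) holds. Put $K=K_0\oplus K_1$, and extend $\rho$ by zero on $K_1$. Proposition~\ref{prop:seed} gives a twisted C*-algebra $A$ of an infinite torsion-free metabelian group with $K_0(A)=K\oplus J$, $[1]=u$ and $\tau_*=\rho\oplus0$. The projection onto $K$ is a marking of $A$. Let $B$ be the algebra of Proposition~\ref{prop:limit}, and extend this marking to a marking $\kappa$ of $B$.

The composite $K\to K_0(A)\to K_0(B)\xrightarrow{\kappa}K$ is the identity, and $\tau_*=\rho\circ\kappa$. So $K_0(B)=K_0\oplus J_0$, where $J_0=K_1\oplus\ker\kappa$, and the unit and trace are as required. The group $K_1$ is a direct summand of $K_0(A)$. It is therefore a direct summand of $K_1(A\otimes C(\T))$, and hence of $K_1(B)$. Finally, every $G_n$ is torsion-free and solvable, and every $\sigma_n$ takes values in $e^{2\pi i\rho(K_0)}$.
\end{proof}

We finish with three consequences.

\begin{cor}
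Let $A$ be a classifiable C*-algebra with a unique tracial state $\tau_A$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\tau_A$ is integer-valued on $K_0(A)$, then $A$ is not a reduced twisted group C*-algebra. In particular, $\ZZ$ is not.
\item Otherwise, there are a classifiable twisted group C*-algebra $B$ with a unique tracial state and unital embeddings $A\to B\to A$ whose composite is the identity on $K_*(A)$.
\end{enumerate}
Whichever case applies to $A$, case \textup{(b)} applies to $M_2(A)$.
\end{cor}

\begin{proof}
Part (a) follows from the implication (b)$\Rightarrow$(a) of Theorem~\ref{thm:main}. For part (b), apply the theorem to the invariant of $A$. The inclusions $K_i(A)\to K_i(B)$ and the projections $K_i(B)\to K_i(A)$ preserve the units and the pairings with the traces. Such maps between the invariants of classifiable C*-algebras are induced by unital $*$-homomorphisms \cite{CGSTW}, and these are injective by simplicity. For the last statement, note that $M_2(A)$ has a projection of normalised trace $\frac12$.
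\end{proof}

\begin{cor}
For each $m\ge2$, there are a torsion-free locally solvable group $G$ and a cocycle $\sigma$ with values in the $m$th roots of unity such that $C^*(G,\sigma)\cong M_m(B_0)$, where $B_0$ is classifiable, has a unique tracial state, and has no projections other than $0$ and $1$. In particular, $C^*(G,\sigma)$ does not have real rank zero.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $K_0=\frac1m\Z$, $u=1$ and $\rho$ the inclusion. Then $[1]=mx$ for a class $x\in K_0(B)$ of trace $1/m$. By \cite{Ror}, $B$ has strict comparison and stable rank one. So $x$ is the class of a projection $p\in B$, and $B\cong M_m(pBp)$. Every projection of $B$ has trace in $\frac1m\Z$, and $\tau$ is faithful, so $pBp$ has no nontrivial projections.
\end{proof}

\begin{cor}
Let $G$ be a countable torsion-free amenable group, and let $\sigma$ be a cocycle on $G$ that is not a coboundary. Then $\sigma$ extends to a cocycle $\sigma'$ on a countable torsion-free amenable group $G'\supseteq G$ such that $C^*(G',\sigma')$ is classifiable, has a unique tracial state, and has the same range of the trace on $K_0$ as $C^*(G,\sigma)$.
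\end{cor}

\begin{proof}
The group $G$ is nontrivial, and hence infinite. Take $K=K_0(C^*(G,\sigma))$ and $\rho=\tau_*$. The range of $\rho$ properly contains $\Z$ by Proposition~\ref{prop:obstruction}. Now apply Proposition~\ref{prop:limit}, with the identity map as the marking.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arm} B. Armstrong, \emph{A uniqueness theorem for twisted groupoid C*-algebras}, J. Funct. Anal. \textbf{283} (2022); arXiv:2103.03063.
\bibitem{BL} S. Barlak and X. Li, \emph{Cartan subalgebras and the UCT problem}, Adv. Math. \textbf{316} (2017).
\bibitem{BO} E. B\'edos and T. Omland, \emph{On reduced twisted group C*-algebras that are simple and/or have a unique trace}, J. Noncommut. Geom. \textbf{12} (2018); arXiv:1606.02637.
\bibitem{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying $*$-homomorphisms I: unital simple nuclear C*-algebras}, arXiv:2307.06480.
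\bibitem{CEKN} S. Chakraborty, S. Echterhoff, J. Kranz and S. Nishikawa, \emph{K-theory of noncommutative Bernoulli shifts}, Math. Ann. \textbf{388} (2024).
\bibitem{Con} A. Connes, \emph{An analogue of the Thom isomorphism for crossed products of a C*-algebra by an action of $\R$}, Adv. Math. \textbf{39} (1981).
\bibitem{ELPW} S. Echterhoff, W. L\"uck, N. C. Phillips and S. Walters, \emph{The structure of crossed products of irrational rotation algebras by finite subgroups of $\mathrm{SL}_2(\Z)$}, J. Reine Angew. Math. \textbf{639} (2010).
\bibitem{EN} G. A. Elliott and Z. Niu, \emph{The C*-algebra of a minimal homeomorphism of zero mean dimension}, Duke Math. J. \textbf{166} (2017).
\bibitem{EV} U. Enstad and E. Vilalta, \emph{$\ZZ$-stability of twisted group C*-algebras of nilpotent groups}, arXiv:2503.18088.
\bibitem{Ex} R. Exel, \emph{Rotation numbers for automorphisms of C*-algebras}, Pacific J. Math. \textbf{127} (1987).
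\bibitem{GL} E. Glasner and C. Liu, \emph{Comparison and almost finiteness for actions of amenable groups}, arXiv:2609.23702.
\bibitem{HS} P. de la Harpe and G. Skandalis, \emph{D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach}, Ann. Inst. Fourier \textbf{34} (1984).
\bibitem{HK} N. Higson and G. Kasparov, \emph{E-theory and KK-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144} (2001).
\bibitem{Kerr} D. Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. \textbf{22} (2020).
\bibitem{KS} D. Kerr and G. Szab\'o, \emph{Almost finiteness and the small boundary property}, Comm. Math. Phys. \textbf{374} (2020).
\bibitem{Li} X. Li, \emph{Every classifiable simple C*-algebra has a Cartan subalgebra}, Invent. Math. \textbf{219} (2020).
\bibitem{MS} H. Matui and Y. Sato, \emph{Strict comparison and $\ZZ$-absorption of nuclear C*-algebras}, Acta Math. \textbf{209} (2012).
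\bibitem{Niu} Z. Niu, \emph{Comparison radius and mean topological dimension: Rokhlin property, comparison of open sets, and subhomogeneous C*-algebras}, J. Anal. Math. \textbf{146} (2022).
\bibitem{OmP} T. Omland, \emph{Primeness and primitivity conditions for twisted group C*-algebras}, Math. Scand. \textbf{114} (2014).
\bibitem{Om} T. Omland, \emph{Selflessness for twisted group C*-algebras of amenable groups and their inclusions}, arXiv:2606.27198.
\bibitem{PR} J. A. Packer and I. Raeburn, \emph{Twisted crossed products of C*-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989).
\bibitem{Ph} N. C. Phillips, \emph{Large subalgebras}, arXiv:1408.5546.
\bibitem{Ren} J. Renault, \emph{Cartan subalgebras in C*-algebras}, Irish Math. Soc. Bull. \textbf{61} (2008).
\bibitem{Ror} M. R{\o}rdam, \emph{The stable and the real rank of $\ZZ$-absorbing C*-algebras}, Internat. J. Math. \textbf{15} (2004).
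\end{thebibliography}

\end{document}
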